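\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ip}{infpt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Rearrangements of pretty clean filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herzog and Popescu that a pretty clean module with Cohen-Macaulay factors is sequentially Cohen-Macaulay. The ring need not be Cohen-Macaulay or have a canonical module. We also prove directly their characterization of shellable multicomplexes.
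\end{abstract}

\maketitle

\section*{Introduction}

Every finitely generated module $M$ over a Noetherian ring $R$ has a {\em prime filtration}, that is, a chain of submodules
\[
\mathcal F\colon 0=M_0\subset M_1\subset\cdots\subset M_r=M
\]
in which $M_i/M_{i-1}\cong R/P_i$ for prime ideals $P_1,\ldots,P_r$. Following Dress \cite{D}, one says that $\mathcal F$ is {\em clean} if each $P_i$ is minimal in $\Supp(M)$. Following Herzog and Popescu \cite{HP}, one says that it is {\em pretty clean} if $i<j$ and $P_i\subset P_j$ together force $P_i=P_j$. The same names are given to modules which have such filtrations. Finally, $M$ is {\em sequentially Cohen-Macaulay} in the sense of Stanley \cite{St} and Schenzel \cite{Sc} if it has a finite filtration whose factors are Cohen-Macaulay (CM) of strictly increasing dimension. For a graded module this last filtration is required to be graded.

The main theorem of Herzog and Popescu \cite[Theorem 4.1]{HP} concerns a local or standard graded CM ring $R$ with a canonical module $\omega_R$. It states that $M$ is sequentially CM if $\mathcal F$ is pretty clean and all $R/P_i$ are CM. Their proof follows the modules $\Ext^j_R(M_i,\omega_R)$ along the filtration. It rests on Peskine's criterion for a module to be sequentially CM, on a computation of the associated primes of these Ext modules, and on the embedding of $\omega_{R/P}$ into $R/P$. The later accounts \cite{P} and \cite{CDSS} quote the theorem from \cite{HP}, and we know of no other proof.

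In this paper we prove the theorem by sorting the factors of $\mathcal F$. Whenever two adjacent factors have decreasing dimension, the extension which they form splits, so that they can be exchanged. Once the factors are sorted, it only remains to collect those of equal dimension. All we need to know about CM modules is the unmixedness of principal ideals and the depth lemma. As no duality is involved, $R$ may be any local or standard graded ring.

The plan of sorting by dimension comes from combinatorics. Bj\"orner and Wachs \cite[Lemma 2.6]{BW} rearranged non-pure shellings of simplicial complexes in this way. Ichim and R\"omer \cite[Section 3]{IR} did the same for fans, and then collected factors of equal dimension to show that the corresponding toric face rings are sequentially CM. Exchanges of adjacent primes also occur in \cite{DMP}, for filtrations whose factors need not be cyclic. The splitting used here is a special case of Rees' description of grade by the vanishing of Ext \cite[Theorem 1.2.5]{BH}, although we prove it by hand. What we add is the observation that pretty cleanness supplies this splitting at every step of the sorting.

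The paper is arranged as follows. Section 1 contains the splitting lemma. In Section 2 we deduce the main result (Theorem \ref{main}), and we see that the factors of the dimension filtration are clean (Corollary \ref{factors}). Section 3 is independent of the first two. There we treat the second theorem of Herzog and Popescu \cite[Theorem 10.5]{HP}, which extends the shellability criterion of Dress to multicomplexes. The original proof uses irreducible decompositions and counts facets by means of standard pairs and the arithmetic degree; Popescu \cite[Proposition 3.1]{P} later obtained this count without standard pairs. In Theorem \ref{multi} we read the facets off the filtration, and no counting is needed.

\section{Extensions of two prime factors}

In this section and the next, $R$ is a Noetherian local ring or a standard graded algebra over a field. Modules are finitely generated, and are not assumed to be graded unless we say so.

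We call a module $N\neq 0$ {\em CM of dimension $d$} if $\depth N_\mm=\dim N_\mm=d$ for all maximal ideals $\mm\in\Supp(N)$. A CM domain $R/P$ has this property with $d=\dim R/P$. In the graded case this is so because all maximal ideals of an affine domain have the same height. We use two textbook facts, both of which are checked at the maximal ideals.
\begin{enumerate}
\item[(A)] If $R/P$ is a CM domain and $x\notin P$, then $\dim R/\pp=\dim R/P-1$ for all $\pp\in\Ass(R/(P,x))$; see \cite[Theorems 2.1.2(a) and 2.1.3(a)]{BH}.
\item[(B)] If $U\subset N$ and both $U$ and $N/U$ are CM of dimension $d$, then so is $N$; see \cite[Proposition 1.2.9]{BH}.
\end{enumerate}

\begin{Lemma}
\label{split}
Let $P$ and $Q$ be prime ideals such that $R/P$ is CM, $\dim R/P>\dim R/Q$ and $P\not\subset Q$. If $U\subset E$ are modules with $U\cong R/P$ and $E/U\cong R/Q$, then $U$ is a direct summand of $E$.
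\end{Lemma}

\begin{proof}
Since $\dim R/P>\dim R/Q$, we can choose $x\in Q\setminus P$. From $QE\subset U$ we see that $xE/xU$ is a submodule of $U/xU\cong R/(P,x)$ and is annihilated by $Q$. Suppose it has an associated prime $\pp$. Then $\pp$ contains $P$ and $Q$, and (A) gives
\[
\dim R/\pp=\dim R/P-1\geq\dim R/Q.
\]
Hence $Q=\pp\supset P$, contrary to the hypothesis.

Therefore $xE=xU$, which means that $E=U+(0:_Ex)$. The sum is direct, because $x$ is a non-zerodivisor on $U$.
\end{proof}

\section{Pretty clean filtrations can be sorted by dimension}

The following is \cite[Theorem 4.1]{HP}, without the assumptions that $R$ is CM and has a canonical module.

\begin{Theorem}
\label{main}
Let $R$ be local or standard graded, and let $M$ be an $R$-module, graded if $R$ is. Suppose that $M$ has a pretty clean filtration $\mathcal F$, not necessarily graded, whose factors $R/P_1,\ldots,R/P_r$ are CM. Then $M$ is sequentially CM. If in addition $\dim R/P_i=\dim M$ for all $i$, then $M$ is clean and CM.
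\end{Theorem}

\begin{proof}
Set $d_i=\dim R/P_i$, and suppose that $d_i>d_{i+1}$ for some $i$. Then $P_i\neq P_{i+1}$, and so $P_i\not\subset P_{i+1}$ because $\mathcal F$ is pretty clean. By Lemma \ref{split} there is a submodule $M_i'$ with
\[
M_{i+1}/M_{i-1}=M_i/M_{i-1}\oplus M_i'/M_{i-1}.
\]
Replacing $M_i$ by $M_i'$ exchanges the factors $R/P_i$ and $R/P_{i+1}$. The new filtration is again pretty clean, since $P_{i+1}\not\subset P_i$ and no other pair of factors changes its order. Each exchange lowers the number of pairs $j<k$ with $d_j>d_k$. Thus we may assume that
\[
d_1\leq d_2\leq\cdots\leq d_r.
\]

For each integer $d$ set $D_d=M_j$, where $j$ is the number of factors of dimension at most $d$. Then $D_d/D_{d-1}$ is filtered by the factors $R/P_i$ with $d_i=d$. By (B) it is zero or CM of dimension $d$. Hence the distinct modules among the $D_d$ form a filtration of the required kind.

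In the graded case we still have to see that $D_d$ is graded; compare \cite[Proposition 2.2]{Sc}. We have $\dim D_d\leq d$, while each associated prime of $M/D_d$ is a $P_i$ with $d_i>d$. So $D_d$ is the largest submodule of $M$ of dimension at most $d$. Let $J$ be the product of the primes $\pp\in\Ass(M)$ with $\dim R/\pp\leq d$. A submodule of $M$ has dimension at most $d$ if and only if a power of $J$ annihilates it, and hence $D_d=0:_MJ^\infty$. This module is graded, since the associated primes of $M$ are graded \cite[Lemma 1.5.6]{BH}.

Finally, if $d_i=\dim M$ for all $i$, then each $P_i$ is minimal in $\Supp(M)$. Thus $M$ is clean, and it is CM by (B).
\end{proof}

The largest submodules of $M$ of dimension at most $d$, for $d=0,1,\ldots$, form the {\em dimension filtration} of Schenzel \cite{Sc}. Our identification of these submodules with the $D_d$ did not use the grading. Applying the last assertion of the theorem to $D_d/D_{d-1}$, we therefore recover the non-trivial half of \cite[Corollary 4.2]{HP}.

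\begin{Corollary}
\label{factors}
Under the hypotheses of Theorem \ref{main}, every non-zero factor of the dimension filtration of $M$ is clean and CM.
\end{Corollary}

If the factors are not CM, then even a clean filtration may be impossible to sort.

\begin{Example}
Let $K$ be a field, $A=K[s^4,s^3t,st^3,t^4]$ and $B=A[s^2t^2]$, so that $B/A\cong K$. In $R=A[y]$ consider the incomparable primes $P=(y)$ and $Q=A_+R$. Then $R/P=A$ has dimension $2$ and $R/Q=K[y]$ has dimension $1$. Let $E\subset B\oplus K[y]$ be the fibre product of the $R$-linear surjections $B\to B/A\cong K$ and $K[y]\to K$.

The projection $E\to K[y]$ is surjective with kernel $A$. This gives a clean filtration with factors $R/P$, $R/Q$. The projection $E\to B$ is surjective as well, and its kernel is the largest submodule of $E$ of dimension at most $1$. A filtration with the factors in the order $R/Q$, $R/P$ would therefore give $B\cong A$. But $B$ is not a cyclic $A$-module.
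\end{Example}

\section{Prime filtrations and facets of multicomplexes}

We begin with the terminology of \cite[Sections 9 and 10]{HP}. Put $\NN_\infty=\NN\cup\{\infty\}$, order $\NN_\infty^n$ componentwise, and write $\ip a=\{k\colon a(k)=\infty\}$. A {\em multicomplex} is a set $\Gamma\subset\NN_\infty^n$ which is closed downwards and under limits of ascending sequences. Its elements are its {\em faces}. An example is the set $\Gamma(a_1,\ldots,a_i)$ of all points lying below one of $a_1,\ldots,a_i$. A multicomplex $\Gamma$ has the following two properties.
\begin{enumerate}
\item[(i)] A point $a$ lies in $\Gamma$ if all $b\in\NN^n$ with $b\leq a$ do, since $a$ is the limit of an ascending sequence of such points.
\item[(ii)] Each face $a$ lies below a maximal face. Indeed, choose a face $c\geq a$ with $\ip c$ as large as possible. No infinite strictly ascending sequence of faces starts at $c$, for its limit would have more infinite entries than $c$.
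\end{enumerate}
A face $a$ is a {\em facet} if $\ip a=\ip c$ for all maximal faces $c\geq a$. By (ii) this equality then holds for all faces $c\geq a$.

A {\em Stanley set} is a set $b+\Gamma(m)$ with $b\in\NN^n$ and $m\in\{0,\infty\}^n$. In other words, it is an interval $[b,a]$ in which $a$ arises from $b\in\NN^n$ by changing some entries to $\infty$.

\begin{Definition}
An order $a_1,\ldots,a_r$ of the facets of $\Gamma$ is a {\em shelling} if
\begin{enumerate}
\item[(1)] each $T_i=\Gamma(a_i)\setminus\Gamma(a_1,\ldots,a_{i-1})$ is a Stanley set $b_i+\Gamma(m_i)$;
\item[(2)] with $Z_i=\ip m_i$, the conditions $i<j$ and $Z_i\subset Z_j$ force $Z_i=Z_j$.
\end{enumerate}
A multicomplex which has a shelling is called {\em shellable}.
\end{Definition}

Let $S=K[x_1,\ldots,x_n]$, and let $I(\Gamma)$ be the ideal spanned by the monomials $x^b$ with $b\in\NN^n\setminus\Gamma$. By (i), this ideal determines $\Gamma$. If we number its terms from the top, a multigraded prime filtration of $S/I(\Gamma)$ is given by a chain of monomial ideals
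\[
S=I_0\supset I_1\supset\cdots\supset I_r=I(\Gamma)
\]
with $I_{i-1}/I_i\cong (S/P_i)(-b_i)$, where $b_i\in\NN^n$ and $P_i=(x_k\colon k\notin Z_i)$ for a subset $Z_i$ of $\{1,\ldots,n\}$. Such an isomorphism exists if and only if
\begin{equation}
\label{layer}
\{c\in\NN^n\colon x^c\in I_{i-1}\setminus I_i\}=b_i+\NN^{Z_i},\tag{$*$}
\end{equation}
where $\NN^{Z_i}$ consists of the vectors supported on $Z_i$. Necessity follows by comparing multidegrees. Conversely, \eqref{layer} shows that $x^{b_i}$ generates $I_{i-1}/I_i$ and has annihilator $P_i$ there. (This translation is well known; see \cite[Section 6]{HP} and \cite[Section 2]{SJ}.) With our numbering, the filtration is pretty clean exactly when the sets $Z_i$ satisfy (2).

\begin{Theorem}[Herzog--Popescu]
\label{multi}
A multicomplex $\Gamma$ has a shelling if and only if $S/I(\Gamma)$ has a multigraded pretty clean filtration.
\end{Theorem}

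\begin{proof}
Given a shelling $a_1,\ldots,a_r$, set $I_i=I(\Gamma(a_1,\ldots,a_i))$. Maximal faces are facets, so $I_r=I(\Gamma)$ by (ii). Intersecting (1) with $\NN^n$ gives \eqref{layer}, and by (2) the resulting filtration is pretty clean.

Conversely, let a chain satisfying \eqref{layer} and (2) be given. Define $a_i$ by changing the entries of $b_i$ indexed by $Z_i$ to $\infty$, and set $\Gamma_i=\Gamma(a_1,\ldots,a_i)$ and $T_i=\Gamma(a_i)\setminus\Gamma_{i-1}$. The exponents of the monomials outside $I_i$ form the set $\bigcup_{j\leq i}(b_j+\NN^{Z_j})$. This set is closed downwards, and so it equals $\Gamma_i\cap\NN^n$. Thus $I_i=I(\Gamma_i)$. In particular $\Gamma=\Gamma_r$ is the disjoint union of the $T_i$.

We claim that $T_i$ is the Stanley set $[b_i,a_i]$. It contains this interval, because $b_i\notin\Gamma_{i-1}$. On the other hand, if $c\in T_i$, then by (i) some $c'\in\NN^n$ with $c'\leq c$ lies outside $\Gamma_{i-1}$. Since $c'\in\Gamma_i$, it follows from \eqref{layer} that $b_i\leq c'\leq c\leq a_i$. This proves the claim, and shows that the $a_i$ are distinct.

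It remains to see that the $a_i$ are precisely the facets. A face $c\geq a_i$ does not lie in $\Gamma_{i-1}$, so it lies in some $T_j$ with $j\geq i$. Then $Z_i\subset\ip c\subset Z_j$, and (2) gives $\ip c=Z_i$. Hence $a_i$ is a facet. Now let $c$ be any facet, say $c\in[b_i,a_i]$. Then $\ip c=\ip a_i=Z_i$. Outside $Z_i$ the vectors $b_i$ and $a_i$ agree, and so $c=a_i$.
\end{proof}

\end{document}
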